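\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}{\bf(\thetheorem)}\ }

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Halg}{H^1_{\mathrm{alg}}(G,\cO^\times)}

\title{A short proof of the finite generation of\\
the class group of an invariant subring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Hashimoto.
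Suppose that a smooth group scheme $G$ of finite type over a field $k$ acts on
a quasi-compact locally Krull scheme $X$ which is dominated by a $k$-scheme of
finite type, and that $\varphi:X\to Y$ is an invariant morphism with
$\cO_Y=(\varphi_*\cO_X)^G$.
Then $Y$ is locally Krull, and finite generation of $\Cl(X)$ implies that of
$\Cl(G,X)$ and of $\Cl(Y)$.

The group may be disconnected or non-affine, and the field is arbitrary.
The main step combines the unit theorem with one application of the
Jordan--H\"older theorem.
The original hypothesis that $X$ is quasi-separated is not needed.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof of Hashimoto's finiteness theorem
for the class group of an invariant subring \cite{Has}.

A scheme is called locally Krull if it has an open covering by spectra of Krull
domains.
Normal varieties are examples.
So are the spectra of their rings of invariants, which need not be Noetherian.
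For a locally Krull scheme $X$, the class group $\Cl(X)$ consists of the
isomorphism classes of reflexive sheaves of rank one.
When a group scheme $G$ acts on $X$, the same sheaves, taken with a
$G$-linearization, form the equivariant class group $\Cl(G,X)$.

Throughout, $k$ is a field and $G$ is a smooth $k$-group scheme of finite type.
Our goal is the following.

\begin{trivlist}\item[\hskip\labelsep\bf Theorem~\ref{class.thm}.]\it
Let $X$ be a quasi-compact locally Krull $G$-scheme which admits a dominating
$k$-morphism from a $k$-scheme of finite type.
Let $\varphi:X\to Y$ be $G$-invariant, with
$\cO_Y\to(\varphi_*\cO_X)^G$ an isomorphism.
Then $Y$ is locally Krull, and if $\Cl(X)$ is finitely generated, so are
$\Cl(G,X)$ and $\Cl(Y)$.
\end{trivlist}

As in \cite{Has}, it rests on a statement about the equivariant Picard group.

\begin{trivlist}\item[\hskip\labelsep\bf Theorem~\ref{pic.thm}.]\it
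Let $X$ be a reduced $G$-scheme which admits a dominating $k$-morphism from a
$k$-scheme of finite type.
Then the kernel $\Halg$ of the forgetful map $\Pic(G,X)\to\Pic(X)$ is finitely
generated.
\end{trivlist}

These are Theorems~6.5 and~4.6 of \cite{Has}, where $X$ is assumed to be
quasi-compact and quasi-separated in both.

For connected groups acting on affine schemes, the class group of the
invariants was studied by Magid \cite{Mag} and Waterhouse \cite{Wat}.
Several cases of Theorem~\ref{pic.thm} can also be obtained from other work.
Knop, Kraft and Vust \cite[\S2]{KKV} treat irreducible varieties over an
algebraically closed field of characteristic zero, and Brion \cite[\S2]{Bri}
treats connected groups over any field.
Guralnick, Jaffe, Raskind and Wiegand \cite[proof of Theorem~1.7]{GJRW} treat
finite groups, using the unit theorem, Shapiro's lemma, inflation--restriction
and Hilbert's Theorem~90.
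The only earlier proof of the general case that we know is Hashimoto's.
It reduces first to affine $G$ and $X$, then to finite ones, and then, by an
equivalence of module categories, to a constant finite group.
That case is settled with principal bundles and the
Lyndon--Hochschild--Serre spectral sequence.

Our proof makes none of these reductions.
By the unit theorem, it is enough to consider cocycles which, as functions on
$G\times X$, are algebraic over $k$.
Each of them generates a semisimple submodule of one fixed module of finite
length, and the isomorphism class of this submodule determines the cohomology
class.
So there are only finitely many such classes.
This extends the familiar remark that a finite group has finitely many
characters because they all occur in the regular representation.

The passage to $\Cl(Y)$ is also shorter.
We lift each divisorial ideal of $Y$ to an element of $\Cl(G,X)$, and check that
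every relation among the lifts already holds in $\Cl(Y)$.
The lift need not be additive.
Hence we need no extension theorem for equivariant sheaves across codimension
two, no limit of Picard groups, and no quasi-compact open subset of $Y$.

Several ingredients are borrowed.
From \cite{Has} we take the division into the two theorems, the opening use of
the unit theorem, the device of letting the points of $G$ and a Galois group act
together, and the lift by a reflexive hull.
The dictionary between cocycles and module structures is standard; see, for
example, \cite[Lemma~1.1]{CG}.
Equivariant line bundles are described by divisors and rational cocycles in
\cite[\S3]{BvH}, and the class group of the invariants appears as a quotient of
an auxiliary group in \cite{Mag} and \cite{Wat}.
Our contribution is the counting argument, together with the direct
comparison of relations.
No result of \cite{Has} is used in the proofs.

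Section~2 fixes the notation and proves the unit theorem.
Section~3 proves Theorem~\ref{pic.thm}.
Section~4 describes $\Cl(G,X)$ by fractional ideals, and section~5 proves
Theorem~\ref{class.thm}.

\section{Preliminaries}

\para
We write $\cO(T)$ for the ring of global functions on a scheme $T$.
A morphism is dominating if its image is dense.
For a $G$-scheme $X$, let $a,p:G\times X\to X$ be the action and the projection.
Both are smooth.
A morphism $\varphi:X\to Y$ is $G$-invariant if $\varphi a=\varphi p$.
In that case the sections of $(\varphi_*\cO_X)^G$ over $V\subset Y$ are the
$f\in\cO(\varphi^{-1}V)$ with $a^*f=p^*f$.

\para\label{cocycle.par}
A linearization of a quasi-coherent sheaf $\cM$ on $X$ is an isomorphism
$\Phi:p^*\cM\to a^*\cM$ such that
$\Phi_{(gh,x)}=\Phi_{(g,hx)}\circ\Phi_{(h,x)}$ on $G\times G\times X$.
Linearized quasi-coherent sheaves are called quasi-coherent
$(G,\cO_X)$-modules in \cite{Has}.
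The invertible ones, up to isomorphism, form the group $\Pic(G,X)$.

A linearization of $\cO_X$ is multiplication by a unit $c$ on $G\times X$ with
\begin{equation}\label{cocycle.eq}
c(gh,x)=c(g,hx)\,c(h,x).
\end{equation}
Let $Z^1$ be the group of these cocycles, and put $\partial b=a^*b/p^*b$.
Multiplication by $b\in\cO(X)^\times$ carries the linearization $c$ to
$c\,\partial b$.
Hence
\[
\Ker(\Pic(G,X)\to\Pic(X))=Z^1/\partial\,\cO(X)^\times=:\Halg.
\]

\para\label{facts.par}
We use three standard facts about schemes over a field
\cite[Tags 035Z, 0383, 056U]{SP}.
The product of a geometrically reduced scheme and a reduced scheme is reduced.
The projections from a product are open maps.
The rational points of a smooth scheme over a separably closed field are dense.

\medskip
The next lemma is the classical unit theorem of Roquette and Rosenlicht
(cf.~\cite[Proposition~1.6]{GJRW}).
We include the usual proof.

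\begin{lemma}\label{unit.lem}
Let $W$ be a reduced scheme over a field $L$, and let $Z\to W$ be a dominating
$L$-morphism with $Z$ of finite type.
Let $R\subset\cO(W)$ be the subalgebra of elements algebraic over $L$.
Then $\dim_LR<\infty$, and $\cO(W)^\times/R^\times$ is finitely generated.
\end{lemma}

\begin{proof}
Cover $Z$ by finitely many affine open sets, and let $Z_1,\dots,Z_m$ be the
normalizations of their reduced irreducible components.
Since $W$ is reduced, $\cO(W)$ embeds in $\prod\cO(Z_i)$.
Let $\bar Z_i\supset Z_i$ be the normalization of a projective closure of $Z_i$.
Then $\cO(\bar Z_i)$ is finite over $L$, and by normality it contains every
element of $\cO(Z_i)$ algebraic over $L$.
Thus $R=\cO(W)\cap\prod\cO(\bar Z_i)$ is finite-dimensional.

The orders along the finitely many prime divisors in the sets
$\bar Z_i\setminus Z_i$ define a homomorphism $\cO(W)^\times\to\mathbb Z^N$.
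A unit is in the kernel exactly when it and its inverse are regular on every
$\bar Z_i$.
So the kernel is $R^\times$.
\end{proof}

\section{Main result on the Picard group}

\begin{lemma}\label{count.lem}
Let $K\subset R$ be finite-dimensional reduced commutative algebras over a
field $L$.
Let $\Theta$ be a group of ring automorphisms of $R$ which preserve $K$.
Regard $R$ as a module over the skew group ring $K[\Theta]$, so that its
submodules are the $\Theta$-stable $K$-submodules.
Then the submodules of the form $Kc$ with $c\in R^\times$ fall into finitely
many isomorphism classes.
\end{lemma}

\begin{proof}
Submodules are $L$-subspaces, so $R$ has finite length, say $n$.
Suppose that $Kc$ is a submodule.
Its submodules are the $Ic$, where $I$ is a $\Theta$-stable ideal of $K$.
The annihilator $I'$ of such an ideal is also $\Theta$-stable, and
$K=I\oplus I'$ because $K$ is a product of fields.
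Hence $Kc$ is semisimple.
It is therefore a direct sum of at most $n$ simple modules, and by the
Jordan--H\"older theorem each of them is one of the $n$ composition factors
of $R$.
\end{proof}

\begin{theorem}\label{pic.thm}
Let $X$ be a reduced $G$-scheme which admits a dominating $k$-morphism
$Z\to X$ with $Z$ of finite type over $k$.
Then $\Halg$ is finitely generated.
\end{theorem}

\begin{proof}
Let $k_s$ be a separable closure of $k$, and let the subscript $s$ denote base
change to $k_s$.
Put $W=G_s\times_{k_s}X_s=G_s\times_kX$.
By (\ref{facts.par}), $W$ is reduced and $W\to X$ is open.
The latter implies that the base change $G_s\times_kZ\to W$ of $Z\to X$ is
dominating.
So Lemma~\ref{unit.lem} applies to $W$ over $k_s$.
We view $\cO(G\times X)$ and $\cO(X_s)$ as subrings of $\cO(W)$ through the
projections, and set
\[
R=\{w\in\cO(W)\mid w\text{ is algebraic over }k\},\qquad K=R\cap\cO(X_s).
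\]
Then $R$ is finite-dimensional over $k_s$, and $Z^1/(Z^1\cap R^\times)$ is
finitely generated, being a subgroup of $\cO(W)^\times/R^\times$.
It remains to show that $Z^1\cap R^\times$ has finite image in $\Halg$.

For $h\in G(k_s)$, define an automorphism $\tau_h$ of $\cO(W)$ by
\[
(\tau_hw)(g,x)=w(gh^{-1},hx).
\]
The $\tau_h$ and the elements of $\Gal(k_s/k)$ are $k$-algebra automorphisms
which preserve $\cO(X_s)$.
So they preserve $R$ and $K$.
Let $\Theta$ be the group of automorphisms of $R$ that they generate.

Let $c\in Z^1\cap R^\times$.
Its restriction $c_h(x)=c(h,x)$ is a unit algebraic over $k$, so
$c_h\in K^\times$.
By (\ref{cocycle.eq}) we have $c(g,x)=c(gh^{-1},hx)\,c(h,x)$, and $c$ is defined
over $k$.
Thus
\begin{equation}\label{action.eq}
\tau_hc=c_h^{-1}c\quad(h\in G(k_s)),\qquad
\sigma c=c\quad(\sigma\in\Gal(k_s/k)).
\end{equation}
Hence $Kc$ is a $K[\Theta]$-submodule of $R$.
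By Lemma~\ref{count.lem}, it suffices to show that two cocycles
$c,c'\in Z^1\cap R^\times$ with $Kc\cong Kc'$ are cohomologous.

An isomorphism $Kc\to Kc'$ sends $c$ to $bc'$ for some $b\in K^\times$.
It commutes with $\sigma$ and $\tau_h$, so (\ref{action.eq}) gives
\[
\sigma b=b,\qquad (\tau_hb)\,(c'_h)^{-1}=c_h^{-1}\,b.
\]
The first equation shows that $b\in\cO(X)^\times$.
The second says that $b(hx)/b(x)=c'(h,x)/c(h,x)$, that is, the function
$w=\partial b-c'/c$ vanishes on $\{h\}\times X_s$ for every $h\in G(k_s)$.
On a product of affine open subsets of $G_s$ and $X_s$, write
$w=\sum u_i\otimes f_i$ with the $f_i$ linearly independent over $k_s$.
Each $u_i$ vanishes at all rational points, so $u_i=0$ by (\ref{facts.par}).
Therefore $c'/c=\partial b$.
\end{proof}

The consequence for the Picard group of a quotient follows as in \cite{Has}.

\begin{corollary}
Let $X$ be as in Theorem~\ref{pic.thm}, and let $\varphi:X\to Y$ be
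$G$-invariant with $\cO_Y=(\varphi_*\cO_X)^G$.
Then $\Pic(Y)\to\Pic(X)$ has finitely generated kernel.
\end{corollary}

\begin{proof}
For an invertible sheaf $\cL$ on $Y$, the map
$\cL\to(\varphi_*\varphi^*\cL)^G$ is an isomorphism, since locally this is the
hypothesis.
So $\Pic(Y)$ embeds in $\Pic(G,X)$, and the kernel in question embeds in
$\Halg$.
\end{proof}

\section{Equivariant class group and fractional ideals}

This section spells out the definitions of the class groups, including the
group law on $\Cl(G,X)$.

\para\label{krull.par}
We use the following basic facts on Krull domains; see \cite[Chapter~I]{Fos}.

\begin{enumerate}
\item[\bf 1]
Let $(v_i)$ be a family of $\mathbb Z$-valued valuations of a field $E$, some
possibly trivial, such that each $f\in E^\times$ has $v_i(f)=0$ for almost all
$i$.
Then $\{f\in E\mid v_i(f)\ge0\text{ for all }i\}$ is a Krull domain.
\item[\bf 2]
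Let $B$ be a Krull domain.
Its rings of fractions are Krull, and each height-one prime $P$ defines a
discrete valuation $v_P$.
For a nonzero fractional ideal $I$, the integer $v_P(I)=\min_{f\in I}v_P(f)$ is
zero for almost all $P$.
The dual $I^*=(B:I)$ satisfies
\[
I^*=\{f\mid v_P(f)\ge-v_P(I)\text{ for all }P\},\qquad v_P(I^*)=-v_P(I).
\]
\end{enumerate}

\para
In the rest of this section, $T$ and $T'$ are reduced schemes with finitely
many irreducible components.
Let $\cK_T$ be the sheaf of rational functions on $T$, and let $F(T)$ be its
ring of global sections, the product of the function fields of the components.
A {\em fractional ideal} is a quasi-coherent submodule $\cI\subset\cK_T$ which
locally satisfies $s\cO_T\subset\cI\subset t\cO_T$ with $s,t\in F(T)^\times$.
Homomorphisms between fractional ideals are multiplications by rational
functions.
In particular, the dual sheaf $\cI^*$ is $(\cO_T:\cI)\subset\cK_T$.

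Rational functions pull back along a flat morphism $q:T'\to T$.
By flatness, $q^*\cI$ is identified with the fractional ideal generated by the
pullbacks of the sections of $\cI$.

\begin{lemma}\label{dual.lem}
Let $\cI$ be a fractional ideal on a locally Krull scheme $T$.
Then $\cI^*$ is a fractional ideal, and $q^*(\cI^*)=(q^*\cI)^*$ for every flat
$q:T'\to T$.
\end{lemma}

\begin{proof}
Let $\Spec B'\subset T'$ and $\Spec B\subset T$ be affine open sets such that
the first maps into the second and $B$ is a Krull domain.
Let $I$ be the module of sections of $\cI$ on $\Spec B$.
It suffices to prove $I^*B'=(B':IB')$; the case $B'=B[1/s]$ gives the
quasi-coherence of $\cI^*$.

Take $0\ne f_1\in I$.
Then $v_P(f_1)=v_P(I)$ for all but finitely many $P$.
Adding one element for each exception, we get $J=(f_1,\dots,f_r)\subset I$ with
all $f_i\ne0$ and $v_P(J)=v_P(I)$ for all $P$.
Hence $I^*=J^*=\bigcap f_i^{-1}B$.
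Flat base change commutes with finite intersections, so
\[
I^*B'\subset(B':IB')\subset(B':JB')=\bigcap f_i^{-1}B'=I^*B'.\qedhere
\]
\end{proof}

\para\label{class.par}
Let $T$ be locally Krull.
It is the disjoint union of its components.
Let $T^1$ be the set of points with one-dimensional local ring, and let $v_x$ be
the valuation at $x\in T^1$.
A fractional ideal $\cI$ is {\em divisorial} if $\cI=\cI^{**}$.
By (\ref{krull.par}), a divisorial ideal is determined by the integers
$v_x(\cI)$.
The divisorial ideals form a group under $(\cI\cJ)^{**}$, on which each $v_x$ is
additive.

A divisorial ideal $\cI$ is principal near any point $x$ of codimension at most
one.
Indeed, take $t\in F(T)^\times$, with $v_x(t)=v_x(\cI)$ if $x\in T^1$.
From an affine neighborhood of $x$, remove the closures of the finitely many
points $x'\in T^1$ with $v_{x'}(t)\ne v_{x'}(\cI)$.
What remains is a neighborhood of $x$ on which $\cI=t\cO_T$.

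Following \cite{Has}, a quasi-coherent sheaf $\cM$ is {\em reflexive} if it
locally embeds in a quasi-coherent sheaf of finite type and
$\cM\to\cM^{**}$ is an isomorphism.
The reflexive sheaves of rank one, up to isomorphism, form the group $\Cl(T)$
under $(\cM\otimes\cM')^{**}$.
A choice of bases of the generic stalks identifies such a sheaf with a
divisorial ideal, and $(\cI\otimes\cJ)^{**}=(\cI\cJ)^{**}$.
So $\Cl(T)$ is the group of divisorial ideals modulo the ideals $f\cO_T$ with
$f\in F(T)^\times$.

\para\label{pair.par}
Let $X$ be a quasi-compact locally Krull $G$-scheme.
The schemes $G\times X$ and $G\times G\times X$ are smooth and of finite type
over $X$, so they are reduced and have finitely many components.
The three maps $G\times G\times X\to G\times X$ occurring in (\ref{cocycle.eq})
are flat, so that identity makes sense for rational functions.

A linearization of a fractional ideal $\cI$ is multiplication by some
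$c\in F(G\times X)^\times$ which satisfies (\ref{cocycle.eq}) and
$a^*\cI=c\cdot p^*\cI$.
We then call $(\cI,c)$ a {\em pair}.
If $(\cI,c)$ and $(\cJ,d)$ are pairs, then so is $(\cI\cJ,cd)$, and so is
$(\cI^*,c^{-1})$ by Lemma~\ref{dual.lem}.
Hence the pairs with $\cI$ divisorial form a group under
\[
(\cI,c)(\cJ,d)=((\cI\cJ)^{**},cd).
\]
The linearized sheaves isomorphic to $(\cI,c)$ are represented by the pairs
$(f\cI,c\,\partial f)$ with $f\in F(X)^\times$.
Thus the group $\Cl(G,X)$ of linearized reflexive sheaves of rank one is the
quotient of this group by the pairs $(f\cO_X,\partial f)$.

The kernel of the forgetful map to $\Cl(X)$ consists of the linearizations of
$\cO_X$ up to isomorphism.
By (\ref{cocycle.par}), we have an exact sequence
\begin{equation}\label{exact.eq}
0\to\Halg\to\Cl(G,X)\to\Cl(X).
\end{equation}

\section{The class group of the quotient}

\para\label{setting.par}
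Let $X$ be a quasi-compact locally Krull $G$-scheme, and let $\varphi:X\to Y$ be
$G$-invariant with $\cO_Y=(\varphi_*\cO_X)^G$.
Put
\[
E=\{f\in F(X)\mid a^*f=p^*f\}.
\]
The ring $F(X)$ has finitely many idempotents, and they are regular on $X$.
So those of $E$ lie in $\cO(X)^G=\cO(Y)$.
The primitive idempotents of $E$ split $Y$ into finitely many open and closed
pieces $Y_j$, and $X$ into the pieces $\varphi^{-1}(Y_j)$.
The hypotheses pass to these pieces, and class groups turn finite disjoint
unions into products.
In the next two lemmas we may therefore assume, and do assume, that $X$ is
nonempty and that the only idempotents of $E$ are $0$ and $1$.

\begin{lemma}\label{krull.lem}
The ring $E$ is a field, and for every nonempty open $V\subset Y$,
\begin{equation}\label{sections.eq}
\cO(V)=\{f\in E\mid v_x(f)\ge0\text{ for all }x\in X^1\cap\varphi^{-1}(V)\}.
\end{equation}
In particular, $Y$ is integral and locally Krull, and $F(Y)\subset E$.
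\end{lemma}

\begin{proof}
Let $0\ne f\in E$.
The idempotent of $F(X)$ which is $1$ exactly on the components where $f\ne0$
lies in $E$, so it equals $1$.
Thus $f$ is invertible in $F(X)$, and $f^{-1}\in E$.

The set $U=\varphi^{-1}(V)$ is nonempty, since $0\ne\cO(V)\subset\cO(U)$.
As $a^{-1}(U)=p^{-1}(U)$, the idempotent which is $1$ exactly at the generic
points in $U$ lies in $E$.
So it equals $1$, and $U$ is dense.
Hence $\cO(V)=\cO(U)^G=E\cap\cO(U)$, which is (\ref{sections.eq}).

Since $X$ is quasi-compact, each $f\in E^\times$ has $v_x(f)=0$ for almost all
$x\in X^1$.
By (\ref{krull.par}), every $\cO(V)$ is a Krull domain.
\end{proof}

\begin{lemma}\label{subquot.lem}
The group $\Cl(Y)$ is a quotient of a subgroup of $\Cl(G,X)$.
\end{lemma}

\begin{proof}
A divisorial ideal $\cM$ on $Y$ generates a fractional ideal $\cM\cO_X$ on $X$.
Its local generators lie in $E$, so $(\cM\cO_X,1)$ is a pair in the sense of
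(\ref{pair.par}).
Let $\lambda(\cM)\in\Cl(G,X)$ be the class of $((\cM\cO_X)^{**},1)$.
We claim that, for finitely many $\cM_i$ and integers $n_i$,
\[
\sum n_i\,\lambda(\cM_i)=0\ \text{ in }\Cl(G,X)
\quad\Longrightarrow\quad
\sum n_i\,[\cM_i]=0\ \text{ in }\Cl(Y).
\]
Granting this, $\lambda(\cM)\mapsto[\cM]$ extends to a homomorphism from the
subgroup generated by all the $\lambda(\cM)$ onto $\Cl(Y)$.

The relation on the left gives $f\in F(X)^\times$ with $\partial f=1$, that is,
$f\in E^\times$, such that
\[
v_x(f)=\sum n_i\,v_x(\cM_i\cO_X)\qquad\text{for all }x\in X^1.
\]
Let $y\in Y$ have codimension at most one.
By (\ref{class.par}), there is an open neighborhood $V$ of $y$ on which each
$\cM_i$ is generated by a single $t_i\in F(Y)^\times$.
Put $t=\prod t_i^{n_i}$.
Then $f/t\in E$, and $v_x(f/t)=0$ for all $x\in X^1\cap\varphi^{-1}(V)$.
By (\ref{sections.eq}), $f/t$ is a unit of $\cO(V)$.
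Taking $y$ generic, we see that $f\in F(Y)^\times$.
Taking $y\in Y^1$, we get $v_y(f)=v_y(t)=\sum n_i\,v_y(\cM_i)$.
So the product of the $\cM_i^{n_i}$ in the group of divisorial ideals is
$f\cO_Y$, which proves the claim.
\end{proof}

\begin{theorem}\label{class.thm}
Let $X$ be a quasi-compact locally Krull $G$-scheme which admits a dominating
$k$-morphism from a $k$-scheme of finite type.
Let $\varphi:X\to Y$ be $G$-invariant, with
$\cO_Y\to(\varphi_*\cO_X)^G$ an isomorphism.
Then $Y$ is locally Krull, and if $\Cl(X)$ is finitely generated, so are
$\Cl(G,X)$ and $\Cl(Y)$.
\end{theorem}

\begin{proof}
The first assertion follows from (\ref{setting.par}) and Lemma~\ref{krull.lem}.
Suppose that $\Cl(X)$ is finitely generated.
As $X$ is reduced, Theorem~\ref{pic.thm} and the sequence (\ref{exact.eq}) show
that $\Cl(G,X)$ is finitely generated.
By (\ref{setting.par}) and Lemma~\ref{subquot.lem}, so is $\Cl(Y)$.
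\end{proof}

In particular, the theorem applies to every normal $G$-scheme of finite type
over $k$.

\begin{thebibliography}{GJRW}

\bibitem[BvH]{BvH}
M. Borovoi and J. van Hamel,
Extended equivariant Picard complexes and homogeneous spaces,
{\em Transform. Groups} {\bf 17} (2012), 51--86; {\tt arXiv:1010.3414}.

\bibitem[Bri]{Bri}
M. Brion,
On linearization of line bundles,
{\em J. Math. Sci. Univ. Tokyo} {\bf 22} (2015), 113--147.

\bibitem[CG]{CG}
S. Caenepeel and T. Gu\'ed\'enon,
The relative Picard group of a comodule algebra and Harrison cohomology,
{\tt arXiv:math/0410209}.

\bibitem[Fos]{Fos}
R. M. Fossum,
{\em The Divisor Class Group of a Krull Domain,}
Springer (1973).

\bibitem[GJRW]{GJRW}
R. Guralnick, D. B. Jaffe, W. Raskind, and R. Wiegand,
On the Picard group: torsion and the kernel induced by a faithfully flat map,
{\em J. Algebra} {\bf 183} (1996), 420--455.
Numbering as in {\tt arXiv:alg-geom/9410031}.

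\bibitem[Has]{Has}
M. Hashimoto,
Equivariant class group. I. Finite generation of the Picard and the class
groups of an invariant subring,
{\em J. Algebra} {\bf 459} (2016), 76--108.
Numbering and comparisons refer to {\tt arXiv:1309.2367}.

\bibitem[KKV]{KKV}
F. Knop, H. Kraft, and T. Vust,
The Picard group of a $G$-variety,
{\em Algebraische Transformationsgruppen und Invariantentheorie,}
DMV Sem. {\bf 13}, Birkh\"auser (1989), pp.~77--87.

\bibitem[Mag]{Mag}
A. R. Magid,
Finite generation of class groups of rings of invariants,
{\em Proc. Amer. Math. Soc.} {\bf 60} (1976), 45--48.

\bibitem[SP]{SP}
The Stacks Project Authors,
{\em The Stacks Project,}
{\tt https://stacks.math.columbia.edu}.

\bibitem[Wat]{Wat}
W. C. Waterhouse,
Class groups of rings of invariants,
{\em Proc. Amer. Math. Soc.} {\bf 67} (1977), 23--26.

\end{thebibliography}
\end{document}
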